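\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Orbifold splice quotients and their toric resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
From a decorated resolution graph satisfying the semigroup and congruence conditions, Neumann and Wahl construct a surface pair whose universal abelian log cover is an explicit complete intersection. Their proof rests on their earlier main theorem on splice quotients. We give a short proof which does not use that theorem. The graph determines a smooth toric variety with one chart for each edge, and in each chart the implicit function theorem solves the splice equations. This produces the resolution with the prescribed graph in a single step. We also include short proofs of the existence of the universal abelian log cover and of the formula for its covering group.
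\end{abstract}
\maketitle

A \emph{singular pair} $(X,C)$ consists of a normal complex surface germ $(X,0)$ and a divisor $C=\sum n_iC_i$, with the $C_i$ irreducible and $n_i\geq1$. We assume that the link $\Sigma$ is a rational homology sphere. The $C_i$ cut out weighted knots in $\Sigma$, making it an orbifold. The space $X^\circ=X-(|C|\cup\{0\})$ deformation retracts onto the complement of these knots, and the \emph{orbifold homology} is
$$H_1^{orb}(\Sigma)=H_1(X^\circ)/\langle n_i\mu_i\rangle,$$
where $\mu_i$ is a meridian of $C_i$. A \emph{log cover} $(X'',C'')\to(X,C)$ is a finite map of normal germs, unramified over $X^\circ$, such that each curve over $C_i$ has ramification index $m$ dividing $n_i$ and has coefficient $n_i/m$ in $C''$. It is the \emph{universal abelian log cover} (UALC) if over $X^\circ$ it is the connected covering defined by $\pi_1(X^\circ)\to H_1^{orb}(\Sigma)$.

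Take a log resolution of $(X,C)$ on which each exceptional curve $E_v$ meets at most one proper transform $\tilde C_i$. Its dual graph $\Gamma$ is a tree, and we decorate it with an arrow of weight $n_i$ for each $\tilde C_i$ to get $\Gamma^*$. Let $n_v$ be the weight of the arrow at $v$, or $1$ if there is none. The group $D(\Gamma^*)$ has a generator $e_v$ and a relation
$$n_v\sum_u(E_v\cdot E_u)e_u=0$$
for each vertex $v$. When all $n_v=1$ it is the discriminant group $D(\Gamma)$.

The following two theorems are due to Neumann and Wahl \cite{nw}. The first is a step towards the second, which is their main construction and the subject of this note.

\begin{theoremi}\label{t1}
The UALC of $(X,C)$ exists, and its covering group $H_1^{orb}(\Sigma)$ is isomorphic to $D(\Gamma^*)$.
\end{theoremi}

Now start from a negative definite weighted tree $\Gamma$ with $t$ ends. Form $\Gamma^*$ by putting arrows of weight $n_i$ on some ends, called \emph{special}, and set $n_i=1$ at the other ends. Then $D(\Gamma^*)$ acts faithfully and diagonally on $\C^t$ (\ref{rep}). The semigroup and congruence conditions on $\Gamma$, and the splice equations they allow, are recalled in Section 3.

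\begin{theoremi}\label{t2}
Suppose $\Gamma$ satisfies the semigroup and congruence conditions, and let $f(x_1,\dots,x_t)=0$ be any equivariant system of splice equations, higher order terms allowed. Put
$$X''=\{f(z_1^{n_1},\dots,z_t^{n_t})=0\}\subset\C^t,\qquad C''=X''\cap\Big\{\prod_{i\ \mathrm{special}}z_i=0\Big\}.$$
\begin{enumerate}
\item $(X'',0)$ is an isolated complete intersection surface singularity.
\item $C''$ is a reduced Cartier divisor, and $D(\Gamma^*)$ acts on $(X'',C'')$, freely off $|C''|\cup\{0\}$.
\item The quotient map $(X'',C'')\to(X,C)$ is the UALC. Here $C=\sum n_iC_i$, summed over the special ends, and $C_i$ is the image of $\{z_i=0\}$.
\item $(X,C)$ has a log resolution, with rational exceptional curves, whose graph and decorated graph are $\Gamma$ and $\Gamma^*$.
\end{enumerate}
\end{theoremi}

These pairs $(X,C)$ are the \emph{orbifold splice quotients}. The hypothesis in \cite{nw} that $\Gamma$ be quasi-minimal will not be needed. We do not treat the converse question of which pairs arise, which is answered by the Orbifold End-Curve Theorem of \cite{nw}.

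In \cite{nw}, Theorem 2 is reduced to the case without arrows, and the difficulty lies in that case. It is Theorem 7.2 of \cite{nw1}. The proof given there first determines associated graded rings of $X'=\{f=0\}$. A weighted blow-up and an induction on the number of nodes then show that $X'$ has an isolated singularity. A second induction lifts the group to the blow-up and identifies the singularities of the quotient as splice quotients of smaller graphs. Cueto, Popescu-Pampu and Stepanov \cite{cps} later gave another proof that $X'$ is an isolated complete intersection. They show that its local tropicalization is the cone over the splice diagram and that its equations are Newton non-degenerate, so that a toric morphism resolves it.

We take from \cite{cps} the idea of using the cone over the tree as a fan, but we apply it to the quotient and keep a ray for \emph{every} vertex of $\Gamma$. In the lattice belonging to $\C^t/D(\Gamma)$ this fan is already smooth. Moreover, ratios of the monomials in the splice equations are part of a coordinate system $(p,q,r_w)$ on each chart, and the equations become
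$$r_w=\alpha_w+\beta_wq+p\,h_w .$$
From this one reads off smoothness, the exceptional curves and their crossings. A compactness argument shows that the charts miss no part of $X$. No graded rings, subdivisions of fans, intermediate singularities or splice diagram numerics are needed. We use only standard facts about toric varieties, complex spaces and homology.

Several ingredients are known, and are reproved here. Lemma \ref{hom} is classical (compare \cite{mum}). The elimination in Lemma \ref{basis} is that of \cite{nw}, (5.6). Lemma \ref{wt} is a form of \cite{nw1}, (3.2), and of Okuma's monomial condition \cite{ok}; we argue branch by branch, as Braun \cite{br} does. Braun also remarks that quasi-minimality can be dropped in \cite{nw1}. The vanishing pattern in the proof of (\ref{compact}) comes from \cite{nw1}, Section 3, and the passage from $X'$ to $X''$ by a power map comes from \cite{nw}.

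Section 1 proves Theorem 1. Section 2 builds the toric variety, and Section 3 computes the weights of the monomials in the splice equations. The resolution is constructed in Section 4, and Theorem 2 follows in Section 5. Section 6 writes out two charts in an example.

\section{Orbifold homology and log covers}

Let $\tilde X\to X$ be a log resolution as above, with $X$ an open conical representative. Let $V$ be the vertex set of $\Gamma$ and $k_v=-E_v\cdot E_v$. Write $E_i$ for $\tilde C_i$, let $F$ be the union of all the $E_v$ and $E_i$, and write $a\sim b$ if distinct components $E_a$, $E_b$ of $F$ meet. Thus $X^\circ=\tilde X-F$.

\begin{lemma}\label{hom}
$H_1(X^\circ)$ is generated by the meridians $\mu_a$ of the components of $F$, with defining relations
\begin{equation}\label{mer}
k_v\mu_v=\sum_{a\sim v}\mu_a,\qquad v\in V.
\end{equation}
\begin{proof}
$\tilde X$ deformation retracts onto a tree of $2$-spheres, so $H_1(\tilde X)=0$ and the $E_v$ are a basis of $H_2(\tilde X)$. By duality, $H_2(\tilde X,X^\circ)\cong H^2_c(F)$ is free on small discs transverse to the $E_a$, and the coordinates of a class are its intersection numbers with the $E_a$. Now use the exact sequence
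$H_2(\tilde X)\to H_2(\tilde X,X^\circ)\to H_1(X^\circ)\to0$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
If $E_i$ meets $E_v$, relation \eqref{mer} says $\mu_i=-\sum_{u\in V}(E_v\cdot E_u)\mu_u$. Imposing $n_i\mu_i=0$ and eliminating the $\mu_i$ gives the presentation of $D(\Gamma^*)$, with $e_v=\mu_v$. The intersection matrix is non-singular, so this group has finite order $n$.

It remains to extend the corresponding covering of $X^\circ$. Near a point of $F$, each of its components is the quotient of $(p,q)\mapsto(p^n,q)$ or $(p,q)\mapsto(p^n,q^n)$ by a finite diagonal group. The same quotient of the whole bidisc is a normal finite extension. Such extensions are unique, so they glue to a normal finite cover of $\tilde X$. Stein factorization gives a normal finite cover $X''\to X$. It has only one point over $0$, since the covering stays connected over every smaller cone. The ramification index over $C_i$ is the order of $\mu_i$, which divides $n_i$. So this is a log cover, and it is the UALC.
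\end{proof}

\section{The toric variety of a graph}

From now on $\Gamma$ is a negative definite weighted tree, with vertex set $V$ and weights $-k_v$. Let $(g_{uv})$ be the inverse of minus its intersection matrix. \emph{All $g_{uv}$ are positive, and the same holds for every subtree.} Indeed, for large $\lambda$, minus the intersection matrix is $\lambda(I-P)$, where $P$ has eigenvalues in $[0,1)$ and non-negative entries, positive along the edges; now sum the geometric series.

Enlarge $\Gamma$ to a tree $T$ by attaching a new vertex, an \emph{arrowhead}, to every end, special or not. (If $\Gamma$ is a single vertex, count it as two ends, at most one of them special.) Number the arrowheads $1,\dots,t$, and let $\hat\imath\in V$ be the neighbor of $i$. Each $v\in V$ has valence $\delta_v\geq2$ in $T$, and is a \emph{node} if $\delta_v\ge3$. For adjacent vertices $a\sim b$, the \emph{branch} $T_{ab}$ at $a$ is the component of $T-\{a\}$ containing $b$.

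Take a variable $x_i$ for each arrowhead. Each vertex $a$ of $T$ defines a weight $\ell_a$ on Laurent monomials, by
$$\ell_v(x_i)=g_{v\hat\imath}\quad(v\in V),\qquad \ell_j(x_i)=\delta_{ij}\quad(1\leq j\leq t).$$
We view $\ell_a$ as a vector in $\Q^t$. By the definition of $(g_{uv})$,
\begin{equation}\label{rel}
k_v\ell_v=\sum_{a\sim v}\ell_a,\qquad v\in V.
\end{equation}
Let $L\supset\Z^t$ be the lattice generated by all the $\ell_a$.

Given an edge $ab$ of $T$, we use the following notation. For $v\in V$, let $v^-$ be the neighbor of $v$ in the direction of the midpoint of $ab$, and choose one other neighbor $v^+$. Let $W$ consist of the remaining $\delta_v-2$ neighbors of $v$, for all $v\in V$. It has $\sum(\delta_v-2)=t-2$ elements.

\begin{lemma}\label{basis}
The vectors $\ell_a$, $\ell_b$ and $\ell_w$ $(w\in W)$ are a basis of $L$, and \eqref{rel} is a defining set of relations for $L$.
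\begin{proof}
Consider the abstract abelian group presented by \eqref{rel}. The relation at $v$ expresses $\ell_{v^+}$ in terms of $\ell_v$, $\ell_{v^-}$ and the $\ell_w$. Working outwards from $ab$, we see that the $t$ listed elements generate this group. As it maps onto $L\cong\Z^t$, both claims follow.
\end{proof}
\end{lemma}

Let $G^*$ be the image of the homomorphism
$$L\to(\C^*)^t,\qquad\xi\mapsto\big(\exp(-2\pi\sqrt{-1}\,\xi_i/n_i)\big)_i,$$
and let $G$ be the image when all $n_i$ are replaced by $1$. Let $N(z)=(z_1^{n_1},\dots,z_t^{n_t})$, and let $\Omega\subset\C^t$ be the set of points with at most one zero coordinate.

\begin{corollary}\label{rep}
Sending $e_v$ to the image of $\ell_v$ gives isomorphisms $D(\Gamma^*)\cong G^*$ and $D(\Gamma)\cong G$. Moreover $G^*=N^{-1}(G)$, and $G$ acts freely on $\Omega$.
\begin{proof}
We have $G^*\cong L/\langle n_i\ell_i\rangle$, and eliminating the $\ell_i$ from \eqref{rel} gives the presentation of $D(\Gamma^*)$. The group $G^*$ maps onto $G$ under $N$ and contains $\ker N$, the image of $\Z^t$. If the element of $G$ given by $\xi$ fixes a point of $\Omega$, then $\xi\in\Z^t+(L\cap\Q\ell_i)$ for some $i$. Since $\ell_i$ belongs to a basis of $L$, this gives $\xi\in\Z^t$.
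\end{proof}
\end{corollary}

These are the representations of \cite{nw}, Section 5, where $-g_{uv}$ is written $e_u\cdot e_v$.

\begin{lemma}\label{fan}
If $ab$ is an edge and $i\in T_{ab}$, $j\in T_{ba}$ are arrowheads, then
$$\omega(a,b):=\ell_a(x_j)\ell_b(x_i)-\ell_a(x_i)\ell_b(x_j)>0.$$
The cones $\R_{\geq0}\ell_a+\R_{\geq0}\ell_b$ for $a\sim b$, together with their faces, form a fan.
\begin{proof}
Fix $i$ and $j$. The function $\omega$ is antisymmetric, and $\sum_{c\sim v}\omega(v,c)=0$ by \eqref{rel}. Adding these equations for $v\in V\cap T_{ab}$ gives $\omega(a,b)=\sum\omega(\hat h,h)$, summed over the arrowheads $h\in T_{ab}$. Only $h=i$ contributes, and it gives $\ell_{\hat\imath}(x_j)>0$.

Extend $c\mapsto\ell_c$ linearly over the edges of $T$. By the inequality, the ratio of the $i$th coordinate to the $j$th increases strictly along the path from $j$ to $i$. Any two points of $T$ lie on a path between arrowheads, so distinct points give distinct rays. Hence the cones meet only in common faces.
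\end{proof}
\end{lemma}

Let $Z$ be the toric variety of this fan and the lattice $L$ (see \cite{ful}, Chapters 1--3). It is smooth by Lemma \ref{basis}. It has an affine chart $U_{ab}$ for each edge and a divisor $Z_c$ for each vertex, and only $Z_a$ and $Z_b$ meet $U_{ab}$. The characters of its torus are the $G$-invariant Laurent monomials $M$, and the divisor of $M$ is $\sum\ell_c(M)Z_c$.

The fan lies in the positive orthant, whose toric variety is $\C^t/G$. So we have a map $\pi:Z\to\C^t/G$. The $\ell_v$ with $v\in V$ are interior to the orthant, so $\pi$ sends $Z_0=\bigcup_{v\in V}Z_v$ to the origin. The complement $Z-Z_0$ is the toric variety of the $t$ coordinate rays, and $\pi$ identifies it with $\Omega/G$.

\section{Splice equations}

Let $v$ be a node and $w\sim v$. A monomial $M_{vw}$ is \emph{admissible} if it involves only the variables of the branch $T_{vw}$ and $\ell_v(M_{vw})=g_{vv}$. In particular it is not constant. The \emph{semigroup and congruence conditions} say that admissible monomials exist for all such $v,w$, and can be chosen so that those at $v$ transform under $G$ by a single character. An \emph{equivariant system of splice equations} $f=0$ consists of $\delta_v-2$ equations
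$$A_v\,(M_{vw})_{w\sim v}+H_v=0$$
for each node $v$, making $t-2$ in all. Here $A_v$ is a complex $(\delta_v-2)\times\delta_v$ matrix with no maximal minor zero. The entries of $H_v$ are convergent power series whose monomials have the same character as the $M_{vw}$ and have $\ell_v>g_{vv}$.

These are the definitions of \cite{nw1}, with the weights normalized as in \cite{br}: the integer weights of \cite{nw1} are $|D(\Gamma)|$ times ours (\cite{nw1}, (12.2)). The condition on $A_v$ will be used in the following form:
\begin{equation}\label{hamm}
\text{a vector in $\ker A_v$ with two zero entries is zero.}
\end{equation}

For a monomial $M$ in the equations at $v$, define its \emph{excess} by $d_u(M)=\ell_u(M)-g_{uv}$ for $u\in V$, and $d_i(M)=\ell_i(M)\geq0$ for an arrowhead $i$. For two such monomials, $\ell_c(M/M')=d_c(M)-d_c(M')$.

\begin{lemma}\label{wt}
The excess of $M_{vw}$ is $0$ outside $T_{vw}$, is positive on $V\cap T_{vw}$, and is $1$ at $w$. The excess of a monomial of $H_v$ is positive on all of $V$.
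\begin{proof}
By \eqref{rel} and the definition of $(g_{uv})$,
$$\sum_{c\sim u}d_c-k_ud_u=\delta_{uv},\qquad u\in V.$$
Fix a branch at $v$, and solve the equations belonging to its vertices by inverting the intersection matrix of that subtree. This writes each $d_u$ in the branch as a combination, with positive coefficients, of $d_v$ and the exponents $d_i$ of the variables of the branch. Since $d_v=0$ for $M_{vw}$ and $d_v>0$ for the monomials of $H_v$, the claims about signs follow. For $M_{vw}$, the equation at $u=v$ now reads $d_w=1$.
\end{proof}
\end{lemma}

\section{The resolution}

Let $B$ be a polydisc about $0$ on which $f$ converges. Put $X'=\{f=0\}\subset B$ and $X=X'/G$. Let $\tilde X$ be the closure of $(X'\cap\Omega)/G$ in $\pi^{-1}(B/G)$, and put $E_c=\tilde X\cap Z_c$ and $E=\tilde X\cap Z_0$.

\begin{proposition}\label{smooth}
In a neighborhood of $E$ the following hold.
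\begin{enumerate}
\item $\tilde X$ is a smooth surface transverse to every $Z_c$.
\item Distinct curves $E_a$, $E_b$ meet transversally in one point if $a\sim b$, and are otherwise disjoint.
\item For $v\in V$, the complement of a finite set in $E_v$ is isomorphic to the complement of a finite set in $\C$.
\item At a point of $X'\cap\Omega$ lying over this neighborhood, $df$ has rank $t-2$, even after restriction to a coordinate hyperplane through the point.
\end{enumerate}
\begin{proof}
Fix an edge $ab$ with $a\in V$, and use the notation $v^\pm$, $W$ of Section 2. If $w\in W$ is one of the remaining neighbors of the node $v$, put
$$r_w=M_{vw}/M_{vv^+}.$$
This is $G$-invariant. By Lemma \ref{wt}, $\ell_w(r_w)=1$, and $\ell_c(r_w)=0$ for $c$ outside $T_{vw}\cup T_{vv^+}$. By Lemma \ref{basis} there are invariant Laurent monomials $p$ and $q$ on which $(\ell_a,\ell_b)$ takes the values $(1,0)$ and $(0,1)$. If $a$ is a node we take $q=M_{ab}/M_{aa^+}$, as Lemma \ref{wt} permits. Order $W$ by distance from $ab$. Then the matrix pairing $p,q,r_w$ with the basis $\ell_a,\ell_b,\ell_w$ is triangular with ones on the diagonal. Therefore
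$$U_{ab}=\C^2\times(\C^*)^W,$$
with coordinates $(p,q,r_w)$, and in this chart $Z_a=\{p=0\}$ and $Z_b=\{q=0\}$.

Row operations put the equations at $v$ in the form
$$M_{vw}=\alpha_wM_{vv^+}+\gamma_wM_{vv^-}+(\text{terms of }H_v),\qquad w\sim v,\ w\neq v^\pm,$$
with $\alpha_w\ne0$ by \eqref{hamm}. Divide by $M_{vv^+}$, which has excess $0$ at $a$ and $b$, and has no zero over $U_{ab}-Z_0$. By Lemma \ref{wt}, every term becomes a monomial regular on $U_{ab}$. The terms of $H_v$ become divisible by $p$. So does $M_{vv^-}$ if $v\neq a$, since then $a\in T_{vv^-}$; if $v=a$ it becomes $q$. The equations are now
\begin{equation}\label{chart}
r_w=\alpha_w+\beta_wq+p\,h_w(p,q,r),\qquad w\in W,
\end{equation}
where $\beta_w=\gamma_w$ if $v=a$, and $\beta_w=0$ otherwise. Over $B/G$ the series $h_w$ converge locally uniformly where $pq\neq0$, hence everywhere by the maximum principle.

Where $p=0$, the Jacobian of \eqref{chart} with respect to the $r_w$ is the identity. So there the solution set is a smooth surface with local coordinates $p,q$. If $b\in V$, exchanging $a$ and $b$ deals with the points where $q=0$. In particular every solution in $Z_0$ is a limit of solutions outside $Z_0$, so the solution set is $\tilde X\cap U_{ab}$. This proves (1). There is exactly one solution with $p=q=0$, namely $r_w=\alpha_w$, and (2) follows.

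The coordinate $q$ identifies $E_a\cap U_{ab}$ with $\{q\in\C:\alpha_w+\beta_wq\neq0\text{ for all }w\}$. The rest of $E_a$ consists of its other crossing points, which proves (3). Finally, $\Omega\to Z-Z_0$ is a local isomorphism by (\ref{rep}), taking $\{x_i=0\}$ to $Z_i$, and there the system \eqref{chart} differs from $f$ by an invertible matrix. So the same Jacobian gives (4).
\end{proof}
\end{proposition}

\begin{proposition}\label{compact}
Every sequence in $X'-\{0\}$ tending to $0$ has a subsequence which lies in $\Omega$ and whose image in $Z$ converges to a point of $E$.
\begin{proof}
Write $x$ for a term of the sequence. For each $u\in V$ put
$$s_u=\max_i|x_i|^{1/\ell_u(x_i)},$$
so that $s_u\to0$. Pass to a subsequence along which all the ratios $x_i/s_u^{\ell_u(x_i)}$ converge.

Fix $u$, and let $y_i$ be the limits of its ratios; then $\max|y_i|=1$. Divide the equations at a node $v$ by $s_u^{g_{uv}}$ and pass to the limit. By dominated convergence, only the terms of excess $0$ at $u$ survive. So by Lemma \ref{wt} the vector $(M_{vw}(y))_{w\sim v}$ lies in $\ker A_v$, provided that for $v\ne u$ we replace the entry in the direction of $u$ by $0$.

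Call a branch \emph{dead} if all its $y_i$ vanish, and \emph{live} if none do. Every branch $T_{cv}$ not containing $u$ is dead or live, by induction on its size. This is clear if $v$ is an arrowhead or has valence $2$. If $v$ is a node, consider the smaller branches $T_{vw}$ with $w\neq c$. If one of them is dead, the vector above has a second zero entry. It then vanishes by \eqref{hamm}, so none of them is live and all are dead.

If two branches at $u$ were dead, then all would be, by \eqref{hamm} if $u$ is a node and trivially otherwise. As $y\neq0$, at most one is dead. Let $u$ select the edge leading into its dead branch, or any incident edge if there is none. Do this for every $u\in V$, and let each arrowhead select its only edge. A tree has more vertices than edges, so some edge $ab$ is selected by both its endpoints, with $a\in V$ say. We show that the sequence stays in a compact subset of $U_{ab}$.

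Drop finitely many terms, and write $\asymp$ when each side is at most a constant times the other. By the choice of edge,
\begin{equation}\label{size}
|x_j|\asymp s_a^{\ell_a(x_j)}\quad\text{for all arrowheads } j\in T_{ba},
\end{equation}
and if $b\in V$ the same holds with $a$ and $b$ exchanged. So no coordinate of $x$ vanishes, except possibly $x_b$ when $b$ is an arrowhead. Thus $x$ lies in $\Omega$ and its image lies in $U_{ab}$.

Each $r_w$ involves variables from only one side of $ab$, and $\ell_a(r_w)=\ell_b(r_w)=0$. So \eqref{size} gives $|r_w|\asymp1$. A power of each $x_h$ is invariant, hence a Laurent monomial in $p,q,r_w$, and it follows that
$$|x_h|\asymp|p|^{\ell_a(x_h)}|q|^{\ell_b(x_h)}\qquad(\text{with }0^0=1).$$
Take $i$, $j$ and $\omega(a,b)>0$ as in Lemma \ref{fan}. Then
$$|q|^{\omega(a,b)}\asymp|x_i|^{\ell_a(x_j)}\big/|x_j|^{\ell_a(x_i)}.$$
The right side is bounded, by \eqref{size} and the inequality $|x_i|\leq s_a^{\ell_a(x_i)}$. So $q$ is bounded. So is $p$: by symmetry if $b\in V$, and otherwise because $|p|^{\ell_a(x_j)}\asymp|x_j|$. Hence a subsequence converges in $U_{ab}$. Its limit lies over $0$, and so belongs to $E$.
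\end{proof}
\end{proposition}

\section{Orbifold splice quotients}

\begin{proof}[Proof of Theorem \ref{t2}]
By (\ref{compact}) we may shrink $B$ so that $X'-\{0\}\subset\Omega$ and $\tilde X$ lies in the neighborhood given by (\ref{smooth}). Then $\pi:\tilde X\to X$ is an isomorphism off $E$. It is proper by (\ref{compact}), since $\tilde X-E$ is dense in $\tilde X$.

(1) A point of $X''-\{0\}=N^{-1}(X'-\{0\})$ has at most one zero coordinate. If it has none, $N$ is a local isomorphism there. If it has one, $N$ restricts to a local isomorphism of that coordinate hyperplane. So the rank statement (\ref{smooth})(4) holds for $f\circ N$ too. Thus the $t-2$ equations define, away from $0$, a smooth surface transverse to the coordinate hyperplanes. So $X''$ is an isolated complete intersection, and it is normal by Serre's criterion.

(2) By transversality, the Cartier divisor $C''$ is reduced. The group $G^*=N^{-1}(G)$ preserves $X''$ and $C''$. Since $G$ acts freely on $\Omega$, the stabilizer of a point $z\in X''-\{0\}$ lies in $\ker N$. It is therefore cyclic of order $n_i$ if $z_i=0$, and trivial if no coordinate vanishes.

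(4) The quotient $X''/G^*=X'/G=X$ is normal, so $\pi:\tilde X\to X$ is a resolution. By (\ref{smooth}), the curves $E_c$ have normal crossings and dual graph $T$. For an arrowhead $i$, the smooth curve $E_i$ meets $E$ once. So its image $C_i$ is an irreducible germ with proper transform $E_i$. For $a\in V$, the smooth curve $E_a$ is compact, hence is $\mathbb P^1$ by (\ref{smooth})(3). Take an invariant Laurent monomial $p$ with $\ell_a(p)=1$. Its divisor on $\tilde X$ is $\sum\ell_c(p)E_c$, so by \eqref{rel}
$$0=E_a\cdot E_a+\sum_{c\sim a}\ell_c(p)=E_a\cdot E_a+k_a.$$
Thus the graphs are $\Gamma$ and $\Gamma^*$. In particular the link of $X$ is a rational homology sphere.

(3) Since $X''$ is normal, $X''-(|C''|\cup\{0\})$ is connected. By the proof of (2), it is a Galois covering of $X^\circ$ with abelian group $G^*$, and the ramification index over $C_i$ is $n_i$. So $(X'',C'')\to(X,C)$ is a log cover, and its monodromy is a surjection $H_1^{orb}(\Sigma)\to G^*$. By (4), Theorem \ref{t1} and (\ref{rep}), both groups are isomorphic to the finite group $D(\Gamma^*)$. The surjection is therefore an isomorphism, and the cover is the UALC.
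\end{proof}

\begin{remark}
Whether a log resolution can be blown down, keeping the $\tilde C_i$ on distinct ends, is visible in its decorated graph. So if $\Gamma^*$ is the graph of the minimal orbifold resolution of some pair, in the sense of \cite{nw}, (6.4), then $\tilde X$ is the minimal orbifold resolution of $(X,C)$.
\end{remark}

\section{An example}

Let $\Gamma$ be the $D_4$ graph, with center $v$ and ends $u_1,u_2,u_3$, and let $f=x_1^2+x_2^2+x_3^2$. Then $\ell_v=(1,1,1)$ and $\ell_{u_1}=(1,\frac12,\frac12)$, and similarly for $u_2$, $u_3$. For the two edges leading from $v$ to the arrowhead $1$, choose $v^+=u_2$, so that $r=x_3^2/x_2^2$. The charts are as follows.
$$\begin{array}{c|c|c|l}
(a,b)&p&q&\text{equation \eqref{chart}}\\ \hline
(v,u_1)&x_2x_3/x_1&x_1^2/x_2^2&r=-1-q\\
(u_1,1)&x_2^2&x_1/(x_2x_3)&r=-1-p\,q^2r
\end{array}$$
With $q$ as in the first line, the central curve meets $E_{u_1}$, $E_{u_2}$, $E_{u_3}$ at $q=0,\infty,-1$.

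Give all three ends the weight $2$. The UALC is then $\{z_1^4+z_2^4+z_3^4=0\}$. The elementary divisors of $\Z^3\subset L$ are $1,2,2$, so the covering group is $L/2\Z^3\cong\Z/2\oplus\Z/4\oplus\Z/4$. This agrees with \cite{nw}, (5.5).

\end{document}
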